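\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\E}{\mathsf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eell}{\boldsymbol{\ell}}
\newcommand{\NM}{\mathbb{N}_M}
\newcommand{\NMs}{\mathbb{N}^{\star}_M}

\newtheorem{prop}{Proposition}

\begin{document}

\title{A Short Proof of Correlation Decay in Dual-Tree Wavelet Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dual-tree wavelet decomposition is redundant, so that it turns even a white noise into correlated coefficients. Chaux, Pesquet and Duval showed that the underlying primal/dual correlation functions decay at least as fast as $|\tau|^{-2N-1}$ when the wavelets have $N$ vanishing moments and sufficiently smooth spectra. In this paper, a short proof of their theorem is given, for any number of bands and for the scaling function as well as the wavelets. It rests on one finite difference inequality, which bounds a correlation by the roughness of a spectrum plus the energy lying next to the phase jumps of the dual tree. No integration by parts is performed and no boundary term arises. The decay of the noise covariances in one and two dimensions follows in a few lines, with an explicit dependence on the resolution level, which is shown to be unavoidable. The same inequality also yields the decay rates of the Shannon and Meyer families.
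\end{abstract}

\begin{IEEEkeywords}
Dual-tree, wavelets, Hilbert transform, cross-correlation, covariance, stationary noise, vanishing moments, finite differences.
\end{IEEEkeywords}

\section{Introduction}

An orthonormal wavelet transform \cite{Mallat} maps a white noise to a white noise, but it is sensitive to shifts and separates directions poorly. The dual-tree transform reduces both defects by running two orthonormal decompositions whose wavelets form Hilbert pairs. It is due to N.~Kingsbury \cite{Kingsbury}, the Hilbert pair condition was analyzed by I.~Selesnick \cite{Selesnick}, and a survey can be found in \cite{Survey}. The $M$-band version is constructed in \cite{CDP}. The price of the redundancy is that the noise coefficients of the two trees are correlated, which matters for estimators acting on blocks of coefficients \cite{Stein}.

These correlations were studied by C.~Chaux, J.-C.~Pesquet and L.~Duval \cite{CPD}. Their central estimate \cite[Prop.~4]{CPD} relates the decay of the primal/dual correlation functions to the number of vanishing moments. The difficulty is that a dual function is obtained from its primal counterpart through a discontinuous frequency response, which has
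\begin{enumerate}
\item \emph{one jump}, at the origin, for a mother wavelet;
\item \emph{infinitely many jumps} for the scaling function.
\end{enumerate}
The proof in \cite[App.~E]{CPD} treats these cases separately. It differentiates the cross-spectrum, matches the derivatives across each jump and integrates by parts between the jumps. In the second case, an infinite series of boundary terms remains, which depends on the lag and has to be bounded uniformly.

The closest other work is that of K.~N.~Chaudhury and M.~Unser \cite[Th.~3.2]{CU}, who bound the Hilbert transform of a wavelet by expanding the kernel in the time domain (see \cite{WCU} for Riesz transforms). Applied to an autocorrelation function, their theorem gives the right exponent in the first case, under additional time-domain assumptions. It does not cover the second case, since the dual scaling function is not a Hilbert transform. We know of no proof of the whole estimate other than the one in \cite{CPD}.

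In this paper, we prove the whole estimate by replacing derivatives with finite differences. A finite difference can be applied to a discontinuous function, and it notices a jump only within a short distance. All the jumps together therefore cost no more than the energy lying next to them, and orthonormality gives this energy at once. The tools are classical. Shifting an oscillatory integral by half a period goes back to H.~Lebesgue (see \cite{Zygmund,GT}). Treating separately a strip around a discontinuity is a familiar device in the theory of pointwise multipliers \cite[Sec.~2.8]{Triebel}. The telescoping sum over scales is standard for wavelets \cite{HW}, as is the link between approximation order and the aliased energy of a scaling function \cite{BDR}. Our contribution is to combine these ideas into a proof of the theorem of \cite{CPD}.

Section~\ref{se:dtt} describes the decomposition and Section~\ref{se:moments} the covariances of the coefficients. Section~\ref{se:asympt} states the main result, Proposition~\ref{prop:main}, and its consequences. Examples are discussed in Section~\ref{se:examples} and Section~\ref{se:conclu} concludes. The complete proof of the main result is Appendix~\ref{ap:main}.

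The following notation is used. The integer $M\geq 2$ is the number of bands, $\NM=\{0,\ldots,M-1\}$ and $\NMs=\{1,\ldots,M-1\}$. The sets $\NN^*$ and $\ZZ^*$ consist of the positive and of the nonzero integers. We write $\widehat a(\omega)=\int a(x)e^{-\imath\omega x}dx$ for the Fourier transform and $\|\cdot\|_p$ for the norm of $\LL^p(\RR)$. Integrals without limits extend over the whole space.

\section{The $M$-band dual-tree decomposition}
\label{se:dtt}

The setting is that of \cite{CPD}. The primal tree comes from an orthonormal $M$-band multiresolution analysis, with a real scaling function $\psi_0$ and real wavelets $\psi_m$, $m\in\NMs$. Thus, the integer translates of these $M$ functions form an orthonormal family, and
\begin{equation}
\forall m\in\NM,\qquad \sqrt M\,\widehat\psi_m(M\omega)=H_m(\omega)\widehat\psi_0(\omega),
\label{eq:scaling}
\end{equation}
where the filter bank is para-unitary: the $M\times M$ matrix with entries $M^{-1/2}H_m(\omega+2\pi p/M)$ is unitary. We set
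\[
F_m=|\widehat\psi_m|^2\in\LL^1(\RR),
\]
with the usual low-pass normalization $F_0(0)=1$. Two energy balances hold almost everywhere:
\begin{align}
\sum_{k\in\ZZ}F_0(\omega+2k\pi)&=1,\label{eq:alias}\\
\sum_{m\in\NM}F_m(\omega)&=F_0(\omega/M).\label{eq:split}
\end{align}
The first one holds because the Fourier coefficients of its left-hand side are the inner products of $\psi_0$ with its integer translates. The second one follows from \eqref{eq:scaling}, since the first column of the unitary matrix gives $\sum_m|H_m|^2=M$.

The dual functions are defined, almost everywhere in frequency, by
\begin{equation}
\widehat\psi_m^\HH(\omega)=s_m^*(\omega)\,e^{-\imath\theta_m\omega}\,\widehat\psi_m(\omega),
\label{eq:dual}
\end{equation}
where $d$ is a fixed integer delay and
\begin{equation}
\begin{array}{llll}
m\neq 0: & s_m(\omega)=\imath\,\mathrm{sign}(\omega), & \theta_m=0, & S_m=\{0\},\\[1mm]
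m=0: & s_0(\omega)=(-1)^{\lfloor|\omega|/2\pi\rfloor}, & \theta_0=d+\frac12, & S_0=2\pi\ZZ^*.
\end{array}
\label{eq:jumps}
\end{equation}
This is the definition of \cite[Sec.~II]{CPD}, written so as to display the set $S_m$ of jumps of $s_m$. The function $s_m$ is constant on every interval that avoids $S_m$.

\section{Covariances of the noise coefficients}
\label{se:moments}

For real $f$ and $g$ in $\LL^2(\RR)$, let
\[
\gamma_{f,g}(\tau)=\int f(x)g(x-\tau)\,dx=\frac1{2\pi}\int\widehat f(\omega)\,\widehat g^*(\omega)\,e^{\imath\omega\tau}d\omega .
\]
This function is continuous, and it is bounded by $1$ when $f$ and $g$ have unit norm. By \eqref{eq:dual},
\begin{align}
\gamma_{\psi_m,\psi_m}(\tau)=\gamma_{\psi_m^\HH,\psi_m^\HH}(\tau)&=\frac1{2\pi}\int F_m(\omega)\,e^{\imath\omega\tau}d\omega,\label{eq:auto}\\
\gamma_{\psi_m,\psi_m^\HH}(\tau)&=\frac1{2\pi}\int F_m(\omega)\,s_m(\omega)\,e^{\imath\omega(\tau+\theta_m)}d\omega.\label{eq:cross}
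\end{align}
We now recall from \cite{CPD} how these functions govern the noise coefficients.

\subsection{The 1D case}

Let $n$ be a real, zero-mean, wide-sense stationary process with a continuous and integrable autocovariance $\Gamma_n$. Then
\begin{equation}
\E\{\langle n,f\rangle\langle n,g\rangle\}=\iint\Gamma_n(x-y)f(x)g(y)\,dx\,dy=\int\Gamma_n(x)\,\gamma_{f,g}(x)\,dx.
\label{eq:bilinear}
\end{equation}
The integrals converge absolutely and are bounded by $\|\Gamma_n\|_1\|f\|_2\|g\|_2$, so that $\langle n,f\rangle$ and \eqref{eq:bilinear} extend from compactly supported functions to $\LL^2(\RR)$. For a white noise, \eqref{eq:bilinear} with $\Gamma_n=\sigma^2\delta$ is the definition.

At level $j\in\ZZ$, the primal coefficients are $n_{j,m}[k]=\langle n,M^{-j/2}\psi_m(M^{-j}\cdot-k)\rangle$, and the dual ones $n_{j,m}^\HH[k]$ are formed with $\psi_m^\HH$. A change of variable in \eqref{eq:bilinear} gives
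\begin{equation}
\Gamma_{n_{j,m},n_{j,m'}^\HH}[\ell]=\E\{n_{j,m}[k+\ell]\,n_{j,m'}^\HH[k]\}
=\int\Gamma_n(x)\,\gamma_{\psi_m,\psi_{m'}^\HH}(M^{-j}x-\ell)\,dx.
\label{eq:cov1}
\end{equation}
The primal/primal and dual/dual covariances obey the same formula, with the corresponding pair of functions.

\subsection{The 2D case}

In the subband $\mm=(m_1,m_2)\in\NM^2$, the analyzing functions are $\psi_{m_1}\otimes\psi_{m_2}$ and $\psi_{m_1}^\HH\otimes\psi_{m_2}^\HH$. The same computation yields, for $\eell=(\ell_1,\ell_2)\in\ZZ^2$,
\begin{equation}
\Gamma_{n_{j,\mm},n_{j,\mm}^\HH}[\eell]=\iint\Gamma_n(x_1,x_2)\prod_{i=1}^2\gamma_{\psi_{m_i},\psi_{m_i}^\HH}(M^{-j}x_i-\ell_i)\,dx_1dx_2,
\label{eq:cov2}
\end{equation}
and likewise within each tree. Directional subbands are obtained by forming $w_{j,\mm}=(n_{j,\mm}+n_{j,\mm}^\HH)/\sqrt2$ and $w_{j,\mm}^\HH=(n_{j,\mm}-n_{j,\mm}^\HH)/\sqrt2$.

\section{Asymptotic properties}
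\label{se:asympt}

The main result is the following estimate, due to Chaux, Pesquet and Duval \cite[Prop.~4]{CPD}.

\begin{prop}\label{prop:main}
Let $N_1,\ldots,N_{M-1}$ be positive integers, let $N_0$ be the smallest of them, and put $r_m=2N_m+1$. Suppose that
\begin{enumerate}
\item for every $m\in\NM$, $F_m$ is of class $C^{r_m}$ on $\RR$ and $F_m^{(r_m)}\in\LL^1(\RR)$;
\item for every $m\in\NMs$, $\widehat\psi_m(\omega)=O(\omega^{N_m})$ as $\omega\to0$.
\end{enumerate}
Then there is a constant $C$ such that, for all $m\in\NM$ and $\tau\in\RR$,
\begin{equation}
|\gamma_{\psi_m,\psi_m}(\tau)|\leq\frac{C}{(1+|\tau|)^{2N_m+1}}
\qquad\text{and}\qquad
|\gamma_{\psi_m,\psi_m^\HH}(\tau)|\leq\frac{C}{(1+|\tau|)^{2N_m+1}}.
\label{eq:main}
\end{equation}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{ap:main}.
\end{IEEEproof}

The statement in \cite{CPD} also assumes that the lower order derivatives of $F_m$ are integrable, and it has $|\tau|$ in place of $1+|\tau|$. It is therefore contained in Proposition~\ref{prop:main}.

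The proof uses each assumption once and explains the exponent. At lag $\tau$, only a band of width of order $1/|\tau|$ next to each jump is affected by the discontinuity. The total spectral density in these bands is of order at most $|\tau|^{-2N_m}$, by the second assumption. Their energy is thus $O(|\tau|^{-2N_m-1})$, and the first assumption makes the rest of the spectrum contribute no more than this.

The decay carries over to the noise coefficients.

\begin{prop}\label{prop:cov1}
Under the assumptions of Proposition~\ref{prop:main}, for all $j\in\ZZ$, $m\in\NM$ and $\ell\in\ZZ$, both $|\Gamma_{n_{j,m},n_{j,m}}[\ell]|$ and $|\Gamma_{n_{j,m},n_{j,m}^\HH}[\ell]|$ are at most
\[
\frac{C\,A_{j,m}}{(1+|\ell|)^{r_m}},\qquad\text{where}\quad A_{j,m}=\int|\Gamma_n(x)|\,(1+M^{-j}|x|)^{r_m}dx .
\]
For a white noise, $A_{j,m}=\sigma^2$.
\end{prop}
\begin{IEEEproof}
Let $\gamma$ be either function in \eqref{eq:main}. Peetre's inequality $1+|\ell|\leq(1+|u|)(1+|u-\ell|)$ gives
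\begin{equation}
|\gamma(u-\ell)|\leq C\,(1+|u|)^{r_m}(1+|\ell|)^{-r_m}.
\label{eq:peetre}
\end{equation}
Insert this bound in \eqref{eq:cov1}, with $u=M^{-j}x$.
\end{IEEEproof}

\begin{prop}\label{prop:cov2}
Under the same assumptions, for all $j\in\ZZ$, $\mm\in\NM^2$ and $\eell\in\ZZ^2$, both $|\Gamma_{n_{j,\mm},n_{j,\mm}}[\eell]|$ and $|\Gamma_{n_{j,\mm},n_{j,\mm}^\HH}[\eell]|$ are at most
\[
\frac{C^2A_{j,\mm}}{(1+|\ell_1|)^{r_{m_1}}(1+|\ell_2|)^{r_{m_2}}},\qquad\text{where}\quad
A_{j,\mm}=\iint|\Gamma_n(x_1,x_2)|\prod_{i=1}^2(1+M^{-j}|x_i|)^{r_{m_i}}dx_1dx_2 .
\]
For a white noise, $A_{j,\mm}=\sigma^2$. The autocovariances of $w_{j,\mm}$ and $w_{j,\mm}^\HH$ satisfy twice this bound.
\end{prop}
\begin{IEEEproof}
Apply \eqref{eq:peetre} to both factors in \eqref{eq:cov2}. By \eqref{eq:auto}, the dual/dual covariance equals the primal/primal one. The autocovariance of $w_{j,\mm}$ or $w_{j,\mm}^\HH$ is half a signed sum of four covariances at lag $\pm\eell$, each of which has just been bounded.
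\end{IEEEproof}

The quantities $A_{j,m}$ and $A_{j,\mm}$ are finite when $\Gamma_n$ decays exponentially, as assumed in \cite[Props.~5 and 6]{CPD}, and they do not increase with $j$. A single constant thus serves for all levels above any given one, and for all levels when the noise is white. The statements in \cite{CPD} announce a single constant for all $j\in\ZZ$ for colored noises as well, although the proof given there lets it depend on $j$. This dependence cannot be removed, as shown in Appendix~\ref{ap:level}. The correction does not concern Proposition~\ref{prop:main}.

Finally, the coarse resolution limit of \cite[Prop.~7]{CPD} can be read directly from \eqref{eq:cov1}, without assumptions 1) and 2).

\begin{prop}\label{prop:coarse}
If $\Gamma_n\in\LL^1(\RR)$, then for all $(m,m')\in\NM^2$ and $\ell\in\ZZ$,
\[
\lim_{j\to\infty}\Gamma_{n_{j,m},n_{j,m'}}[\ell]=\widehat\Gamma_n(0)\,\delta_{m-m'}\,\delta_\ell,
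\qquad
\lim_{j\to\infty}\Gamma_{n_{j,m},n_{j,m'}^\HH}[\ell]=\widehat\Gamma_n(0)\,\gamma_{\psi_m,\psi_{m'}^\HH}(-\ell),
\]
where $(\delta_k)_{k\in\ZZ}$ is the Kronecker sequence.
\end{prop}
\begin{IEEEproof}
The correlation functions are bounded and continuous, so dominated convergence applies to \eqref{eq:cov1}. Orthonormality gives $\gamma_{\psi_m,\psi_{m'}}(-\ell)=\delta_{m-m'}\delta_\ell$.
\end{IEEEproof}

\section{Examples of wavelet families}
\label{se:examples}

Inequality \eqref{eq:key} of Appendix~\ref{ap:main} requires no smoothness, and it can be applied beyond Proposition~\ref{prop:main}. With the difference operator $\Delta_h$ defined there, a function $f$ of finite total variation $V(f)$ satisfies $\|\Delta_hf\|_1\leq\frac h2V(f)$ for $h>0$. Hence \eqref{eq:smooth} remains true with $V(F_m^{(r-1)})$ in place of $\|F_m^{(r)}\|_1$, provided that the derivatives of order less than $r-1$ are absolutely continuous.

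\subsection{Shannon wavelets}

Here $F_m$ is the indicator function of $\{m\pi\leq|\omega|<(m+1)\pi\}$. It has finite variation and it vanishes within distance $\pi$ of $S_m$. For large $|\tau|$, the last term of \eqref{eq:key} is zero, and the choice $r=1$ gives $\gamma_{\psi_m,\psi_m^\HH}(\tau)=O(|\tau|^{-1})$. This is the rate of the closed forms in \cite[Sec.~V-A]{CPD}.

\subsection{Meyer wavelets}

For the tapers of order $q$ considered in \cite[Sec.~V-B]{CPD}, each $F_m$ is compactly supported, of class $C^{2q-1}$ and piecewise of class $C^{2q+2}$, and it vanishes near $S_m$. Thus $F_m^{(2q)}$ has finite variation, and the choice $r=2q+1$ gives $\gamma_{\psi_m,\psi_m^\HH}(\tau)=O(|\tau|^{-2q-1})$. Proposition~\ref{prop:main} only guarantees the exponent $2q-1$ in this case. The exponent $2q+1$ was obtained in \cite{CPD}, at integer lags, by a separate explicit calculation.

\subsection{Haar wavelet}

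Proposition~\ref{prop:main} applies with $M=2$ and $N_0=N_1=1$. The closed form in \cite[Sec.~V-C]{CPD} shows that $\gamma_{\psi_1,\psi_1^\HH}(\tau)\sim1/(8\pi\tau^3)$, so that the exponent in \eqref{eq:main} cannot be raised in general.

\section{Conclusion}
\label{se:conclu}

We have derived the decay theorem of Chaux, Pesquet and Duval from one finite difference inequality and the two energy balances of an orthonormal multiresolution analysis. The wavelets and the scaling function are handled by the same inequality, because it involves only the total energy next to the jumps and not their number. For the same reason, the argument should be useful for other transforms whose trees differ by a piecewise constant phase.

\appendices

\section{Proof of Proposition \ref{prop:main}}
\label{ap:main}

For $h\in\RR$, define $\Delta_hf(\omega)=\frac12\big(f(\omega)-f(\omega+h)\big)$.

\emph{1) A finite difference inequality.} Let $F\in\LL^1(\RR)$, $r\in\NN^*$, $t\neq0$ and $h=\pi/|t|$. Let $S\subset\RR$ be a discrete set, possibly empty, and let $s$ be a function with $|s|\leq1$ which is constant on every interval avoiding $S$. We claim that
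\begin{equation}
\Big|\int F(\omega)\,s(\omega)\,e^{\imath\omega t}d\omega\Big|\leq\|\Delta_h^rF\|_1+2\int_{S+[0,rh]}|F|.
\label{eq:key}
\end{equation}
Put $g(\omega)=s(\omega)e^{\imath\omega t}$ and $\tilde g=\Delta_{-h}^rg$. Since $\Delta_{-h}$ does not increase the supremum norm, $|\tilde g|\leq1$. Since $e^{-\imath ht}=-1$, the operator $\Delta_{-h}$ leaves $e^{\imath\omega t}$ unchanged. As $\tilde g(\omega)$ depends only on the values of $g$ on $[\omega-rh,\omega]$, it follows that $\tilde g=g$ outside $S+[0,rh]$. Finally, $\int F\tilde g=\int(\Delta_h^rF)\,g$ by translation invariance of the integral. Therefore
\[
\int Fg=\int(\Delta_h^rF)\,g+\int_{S+[0,rh]}F\,(g-\tilde g),
\]
which proves \eqref{eq:key}.

From now on, $F=F_m$ and $r=2N_m+1$.

\emph{2) The first term.} The identity $f(\omega+h)-f(\omega)=\int_0^hf'(\omega+u)\,du$ gives $\|\Delta_hf\|_1\leq\frac h2\|f'\|_1$. As $\Delta_h$ commutes with differentiation,
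\begin{equation}
\|\Delta_h^rF_m\|_1\leq(h/2)^r\,\|F_m^{(r)}\|_1=O(h^r).
\label{eq:smooth}
\end{equation}

\emph{3) The second term.} We show that
\begin{equation}
\int_{S_m+[0,\epsilon]}F_m=O(\epsilon^{2N_m+1})\qquad\text{as }\epsilon\to0^+.
\label{eq:energy}
\end{equation}
For $m\neq0$, this is immediate, since $S_m=\{0\}$ and $F_m(\omega)=O(\omega^{2N_m})$. For $m=0$, \eqref{eq:alias} gives
\[
\int_{S_0+[0,\epsilon]}F_0\leq\int_0^\epsilon\sum_{k\neq0}F_0(\omega+2k\pi)\,d\omega=\int_0^\epsilon\big(1-F_0(\omega)\big)\,d\omega .
\]
By continuity, \eqref{eq:split} holds everywhere, so that $F_0(\omega/M)-F_0(\omega)=\sum_{m\neq0}F_m(\omega)\leq K\omega^{2N_0}$ for some constant $K$ and all small $\omega$. Add these inequalities at the points $\omega/M^j$, $j\geq0$. The sum telescopes and $F_0(\omega/M^j)\to F_0(0)=1$, whence
\[
1-F_0(\omega)\leq K\omega^{2N_0}\sum_{j\geq0}M^{-2N_0j}\leq2K\omega^{2N_0}.
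\]
This proves \eqref{eq:energy}.

\emph{4) Conclusion.} Apply \eqref{eq:key} to \eqref{eq:auto} with $(s,S,t)=(1,\emptyset,\tau)$, and to \eqref{eq:cross} with $(s,S,t)=(s_m,S_m,\tau+\theta_m)$. In both cases $h\sim\pi/|\tau|$ as $|\tau|\to\infty$. By \eqref{eq:smooth} and \eqref{eq:energy}, both correlation functions are $O(|\tau|^{-r})$. They are also bounded by $1$, and $m$ takes finitely many values, so \eqref{eq:main} follows. \hfill$\blacksquare$

\section{Dependence on the resolution level}
\label{ap:level}

Take any wavelets satisfying the assumptions of Proposition~\ref{prop:main}, and the Ornstein--Uhlenbeck covariance $\Gamma_n(x)=e^{-|x|}$. By \eqref{eq:main}, the function $\gamma=\gamma_{\psi_0,\psi_0}$ is integrable, and Fourier inversion in \eqref{eq:auto} gives $\int\gamma=F_0(0)=1$. Choose $j=-p$ and $\ell=M^p$ with $p\in\NN^*$. The substitution $u=M^p(x-1)$ in the primal/primal form of \eqref{eq:cov1} and dominated convergence yield
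\[
\ell\;\Gamma_{n_{j,0},n_{j,0}}[\ell]=\int e^{-|1+M^{-p}u|}\,\gamma(u)\,du\longrightarrow e^{-1}\qquad\text{as }p\to\infty .
\]
Hence no bound $\widetilde C/(1+|\ell|^{2N_0+1})$ can hold with $\widetilde C$ independent of $j\in\ZZ$.

\end{document}
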